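\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\M}{\mathcal M}
\newcommand{\Hs}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathsf T}
\newcommand{\E}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Exact Modular Hamiltonians for Euclidean Path Integral States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balakrishnan and Parrikar wrote the half-space modular Hamiltonian of a state prepared by Euclidean sources as a formal power series in Lorentzian operators. We sum this series. For bounded sources of any strength, in type III algebras as well as for density matrices, we prove that the modular Hamiltonian differs from its vacuum value by a bounded operator. This operator and the Connes cocycle are determined by one linear integral equation in real modular time. The series converges in norm when the integrated norm of the source is below $\pi/2$, and this constant is optimal. At any larger real coupling it is still summable to the exact answer. Every term is a nested commutator, which carries these results over to local bilinear sources for free fermions. For a class of unbounded sources, including $\phi^4$ in two dimensions, we prove that the series for the cocycle is asymptotic. Finally, for bounded sources at finite coupling, we bound the deviation of modular flow from the boost near the entanglement cut.
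\end{abstract}

\section{Introduction}

The modular Hamiltonian $K=-\ln\rho$ of a subregion, and the flow it generates, are central to proofs of energy conditions \cite{FLPW,QNEC} and to bulk reconstruction in AdS/CFT \cite{JLMS}. For a half-space in the vacuum, modular flow is the boost \cite{BW}. An important family of deformations of this example is obtained by adding a source $\lambda$ for an operator $O$ to the Euclidean path integral that prepares the state. The entanglement of such states has been studied at low orders in $\lambda$, largely for its connection with gravitational dynamics \cite{Nonlinear,BhP}.

Balakrishnan and Parrikar \cite{BP} found the whole perturbation series. Let $\tau$ be the angle around the entanglement cut, $Y$ a point of the half-space, and $L$ the boost generator. Put
\begin{equation}\label{defs}
V_\tau=\int d^{d-1}Y\,\lambda(\tau,Y)\,O(0,Y),\qquad
V(z)=e^{isL}V_\tau e^{-isL},\qquad
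S(z)=\frac1{2\sinh(z/2)},
\end{equation}
where $z=s+i\tau$. The operator $V(z)$ is evolved only in real modular time, and $\tau$ merely labels the source. Up to a constant, the result of \cite{BP} is $K_\lambda=K+\sum_{n\ge1}K_n$, with
\begin{equation}\label{series}
K_n=\Big(\frac{i}{2\pi}\Big)^{n-1}\!\int d^2z_1\cdots d^2z_n\,
S(z_1)S(z_1-z_2)\cdots S(z_{n-1}-z_n)S(z_n)\,V(z_1)\cdots V(z_n).
\end{equation}
Here and below $d^2z=ds\,d\tau$, with $s\in\mathbb R$ and $0<\tau<2\pi$. This is a formal series. Its derivation uses density matrices, which do not exist in the continuum, and it gives no error estimate or statement at finite coupling. Convergence cannot be taken for granted, since a related expansion is known to break down \cite{SU}.

In this paper we show that \eqref{series} is the Born series of a linear equation, and that the equation stays exact when the series diverges. For bounded $V_\tau$ of any strength, we prove that $K_\lambda=K+\delta K+\text{const}$, where
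\begin{gather}
\delta K=\int d^2z\,\frac{V(z)H(z)}{4\sinh^2(z/2)},\label{main}\\
H(z)=1+\frac{i}{4\pi}\int d^2z'\Big[\coth\frac{z-z'}2+\coth\frac{z'}2\Big]V(z')H(z').\label{inteq}
\end{gather}
Equation \eqref{inteq} always has exactly one bounded solution. On the real axis this solution is the Connes cocycle, which converts vacuum modular flow into the modular flow of the excited state. The series \eqref{series} converges if $\int d\tau\,\|V_\tau\|<\pi/2$, and no larger constant works in general. These statements are proved in section \ref{sec:exact}.

The closest exact results concern sources that do not depend on $\tau$. That case is Araki's perturbation theory of KMS states \cite{Araki73}, where $\delta K=-2\pi V$; see \cite{LTY,Pistolesi} for recent field-theory work on stationary perturbations. Lashkari, Liu and Rajagopal \cite{LLR} expand the logarithm of a general perturbed modular operator $\Delta$. They assume $\Delta\le c\Delta_0$, which we do not, and their expansion variable is a non-linear function of $\Delta$ rather than the source. The idea of Fourier transforming a resolvent along modular flow is taken from \cite{SU,LLR}. In the theory of the Magnus expansion, the sharp convergence condition is that the integrated norm of the \emph{full} generator be below $\pi$ \cite{Magnus}, and resolvent methods are well developed \cite{Lakos}. That condition is empty here because $L$ is unbounded. Moodie and Long \cite{ML} give the coefficients of the Baker--Campbell--Hausdorff series expanded in only one of its arguments. To our knowledge, the finite-coupling formula, the boundedness of $\delta K$ and the constant $\pi/2$ are new.

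In section \ref{sec:local} we turn to sources for local fields, which are unbounded. For free fermion bilinears all the results above hold at the one-particle level. For unbounded operators with bounded sharp-time correlators, we prove that the series gives the true asymptotic expansion of the cocycle. In section \ref{sec:cut} we consider modular flow near the entanglement cut. It was shown in \cite{BP} to approach the boost at first order in $\lambda$, and higher orders were left open. For bounded sources we prove this at finite coupling, in operator norm and with a rate.

\section{Modular Hamiltonians at Finite Coupling}\label{sec:exact}

\subsection{The state}

Let $\M$ be a von Neumann algebra on a separable Hilbert space $\Hs$. Let $\Omega$ be a cyclic and separating unit vector, with modular conjugation $J$ and modular operator $\Delta=e^{-2\pi L}$. The example to keep in mind is the algebra of the half-space $R=\{x^1\geq 0\}$ in the vacuum, but this section does not use locality.

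A \emph{bounded source} is a strongly measurable family $V_\tau\in\M$ such that, with $v(\tau)=\|V_\tau\|$,
\begin{equation}\label{assume}
V_{2\pi-\tau}=V_\tau^\dagger,\qquad v_\infty=\sup_\tau v(\tau)<\infty,\qquad
B=\int_0^{2\pi}\!d\tau\,v(\tau)\,b(\tau)<\infty,
\end{equation}
where
\begin{equation}\label{bdef}
b(\tau)=\int ds\,|S(s+i\tau)|^2=\frac{\pi-\tau}{\sin\tau}.
\end{equation}
The first condition says that the bra is the reflection of the ket. The last says that the source switches off at the subregion, and any power of $\tau$ is fast enough. We also write $A=\int_0^{2\pi}v\,d\tau$.

We use the following standard fact \cite{Araki73,Haagerup}. If $a_j\in\M$, $\mathrm{Re}\,\theta_j\ge0$ and $\theta_0+\dots+\theta_n=\frac12$, then the vector
\begin{equation}\label{string}
\rho^{\theta_0}a_1\rho^{\theta_1}\cdots a_n\rho^{\theta_n}
:=\Delta^{\theta_0}a_1\Delta^{\theta_1}\cdots\Delta^{\theta_{n-1}}a_n\Omega
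\end{equation}
exists and has norm at most $\prod_j\|a_j\|$. It is continuous in the $\theta_j$ and holomorphic in the interior of their domain. The operator $J$ acts as Hermitian conjugation of the string on the left, so multiplication from the right by $a$ is the operator $Ja^\dagger J\in\M'$. When a density matrix $\rho$ exists, this is the usual identification of vectors with Hilbert--Schmidt operators.

The path integral over the lower half-plane, sliced in angle, prepares the state
\begin{equation}\label{state}
\Psi=\sum_{n=0}^\infty\ \int_{2\pi>\tau_1>\dots>\tau_n>\pi}\!\!d^n\tau\;
e^{-(2\pi-\tau_1)L}V_{\tau_1}e^{-(\tau_1-\tau_2)L}V_{\tau_2}\cdots V_{\tau_n}\Omega .
\end{equation}
By \eqref{string} the sum converges in norm. When density matrices exist, $\Psi\Psi^\dagger$ is the unnormalized density matrix $\rho_\lambda=\rho\,\mathcal T\exp\int_0^{2\pi}d\tau\,e^{\tau L}V_\tau e^{-\tau L}$ considered in \cite{BP}.

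In general its role is played by the relative modular operator $\Delta_{\Psi|\Omega}=\mathcal S^*\mathcal S$, where $\mathcal S$ is the closure of $a\Omega\mapsto a^\dagger\Psi$ for $a\in\M$. With density matrices, $\Delta_{\Psi|\Omega}$ acts as $X\mapsto\rho_\lambda X\rho^{-1}$. The equation $-\ln\Delta_{\Psi|\Omega}=2\pi L+\delta K$ then means $K_\lambda=K+\delta K+\ln\|\Psi\|^2$.

\subsection{Modular Hamiltonian}

Our main results are the following two theorems. Set $\N=12\exp(2\pi^3v_\infty^2)$.

\begin{theorem}\label{thm:exact}
For every bounded source, however large:
\begin{enumerate}
\item[(a)] $\Psi$ is separating, and
\[
-\ln\Delta_{\Psi|\Omega}=2\pi L+\delta K=:2\pi L_\lambda,
\]
where $\delta K=\delta K^\dagger\in\M$ and $\|\delta K\|\le B(1+\N A)$.
\item[(b)] Equation \eqref{inteq} has exactly one bounded solution $H$. It takes values in $\M$, the operator $\delta K$ is given by \eqref{main}, and for real $s$
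\begin{equation}\label{cocycle}
H(s)=e^{isL}e^{-isL_\lambda}.
\end{equation}
\item[(c)] For the source $gV$, the operator $\delta K$ is a norm-analytic function of $g$ on the whole real line. Its Taylor coefficients at $g=0$ are the $K_n$ of \eqref{series}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:radius}
For every bounded source,
\begin{equation}\label{Knbound}
\|K_n\|\le B\,(2A/\pi)^{n-1}.
\end{equation}
Hence $\delta K=\sum_nK_n$ in norm if $A<\pi/2$. For every $A>\pi/2$ there is a source in the algebra of $2\times2$ matrices for which the series diverges. For every bounded source, whatever the value of $A$,
\begin{equation}\label{ML}
\delta K=\lim_{\epsilon\downarrow0}\sum_{n=1}^\infty\frac{K_n}{\Gamma(1+\epsilon n)} .
\end{equation}
\end{theorem}

The kernel of \eqref{inteq} can be written as
\begin{equation}\label{kernel}
\frac12\Big[\coth\frac{z-z'}2+\coth\frac{z'}2\Big]=\frac{S(z-z')S(z')}{S(z)},
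\end{equation}
so iterating \eqref{inteq} and substituting into \eqref{main} gives \eqref{series} term by term. In differential form, \eqref{inteq} reads $\partial_{\bar z}H=\frac i2VH$ with $H(0)=1$. Thus the cocycle is a holomorphic Wilson line on the cylinder of complex modular time, the same kind of object that appears in twistor theory \cite{BS}.

As a check at finite coupling, take $V_\tau$ to be a number and set $\omega=\frac1{2\pi}\int_0^{2\pi}V_\tau\,d\tau$. The solution is $H=e^{i\omega z}\exp\int_0^\tau V$. By residues, $\int ds\,S(z)^2e^{i\omega z}=-2\pi\omega/(e^{2\pi\omega}-1)$. The remaining $\tau$ integral in \eqref{main} equals $e^{2\pi\omega}-1$. Therefore $\delta K=-2\pi\omega$, which is the correct answer.

The idea of the proof is that $\rho_\lambda$ is the monodromy of $\partial_\tau+L-V_\tau$ around the circle. The Fermi function $(1+e^{-2\pi p}\rho_\lambda)^{-1}$ is then an antiperiodic Green's function at chemical potential $p$, as is familiar for free fermions \cite{CH}. Its integral over $p$ gives $\ln\rho_\lambda$, and its Fourier transform in $p$ is a function of real modular time. The difficulty is that $L$ is unbounded above and below, so evolution in $\tau$ is ill-posed in both directions. We deal with this first.

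\subsection{The antiperiodic problem}\label{sec:bvp}

Consider
\begin{equation}\label{ode}
(\partial_\tau+L-V_\tau)\psi(\tau)=F(\tau),
\end{equation}
with $\|F\|_1=\int\|F(\tau)\|\,d\tau<\infty$. A solution is a continuous $\Hs$-valued function that satisfies the integrated equation after pairing with any vector in the domain of $L$. The differentiations below are justified by projecting onto a bounded spectral interval of $L$ and removing the projection at the end by dominated convergence. No constant depends on $L$.

The first lemma is a version of the convexity estimates of Agmon and Nirenberg \cite{AN}.

\begin{lemma}\label{lem:two}
Let $\kappa=2\exp(\pi^3v_\infty^2)$. A solution of \eqref{ode} on an interval $[\tau_-,\tau_+]$ of length $\pi$ obeys
\[
\sup\|\psi\|\le\kappa\,\big(\|\psi(\tau_-)\|+\|\psi(\tau_+)\|+\|F\|_1\big).
\]
\end{lemma}

\begin{proof}
We may assume $v_\infty>0$. Let $c$ be the midpoint of the interval, and put $\mu=8\pi v_\infty^2$ and $u=e^{\mu(\tau-c)^2/2}\psi$. Then
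\[
\big(\partial_\tau+L-\mu(\tau-c)\big)u=f,\qquad f=Vu+e^{\mu(\tau-c)^2/2}F.
\]
On the spectral value $E$ of $L$, the propagator from $\tau'$ to $\tau$ is $\exp\big(-\int_{\tau'}^\tau[E-\mu(t-c)]\,dt\big)$. It is at most $e^{-\mu(\tau-\tau')^2/2}$ in two cases: when $E\ge\mu(\tau-c)$ and $\tau'\le\tau$, and when $E<\mu(\tau-c)$ and $\tau'\ge\tau$.

Fix $\tau$ and split $u$ with the spectral projection of $L$ at the level $\mu(\tau-c)$. Integrate the upper part forward from $\tau_-$ and the lower part backward from $\tau_+$. This gives
\[
\|u(\tau)\|\le\|u(\tau_-)\|+\|u(\tau_+)\|+\int d\tau'\,e^{-\mu(\tau-\tau')^2/2}\|f(\tau')\|.
\]
The term $Vu$ contributes at most $v_\infty\sqrt{2\pi/\mu}\,\sup\|u\|=\frac12\sup\|u\|$, which we move to the left. The weight lies between $1$ and $e^{\mu\pi^2/8}=\kappa/2$, and the claim follows.
\end{proof}

For $V=0$ the antiperiodic Green's function is $\G(\tau;L)$, where
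\begin{equation}
\G(\tau;E)=\frac{e^{-\tau E}}{1+e^{-2\pi E}}\quad(0\le\tau\le2\pi),\qquad
\G(\tau;E)=-\G(\tau+2\pi;E)\quad(\tau<0).
\end{equation}
Note that $|\G|\le1$. Reflection positivity lets us switch on a source of any size.

\begin{lemma}\label{lem:bvp}
For every $\varphi\in\Hs$ and every $F$, equation \eqref{ode} has exactly one solution on $[0,2\pi]$ with $\psi(0)+\psi(2\pi)=\varphi$. It obeys $\sup\|\psi\|\le\N(\|\varphi\|+\|F\|_1)$.
\end{lemma}

\begin{proof}
Differentiate $\la\psi(2\pi-\tau),\psi(\tau)\ra$. The terms with $L$ cancel, and so do those with $V$, because $V_{2\pi-\tau}=V_\tau^\dagger$. Integrating from $0$ to $\pi$ and using the boundary condition gives
\begin{equation}\label{reflect}
\|\psi(0)\|^2+\|\psi(\pi)\|^2=\la\varphi,\psi(0)\ra
+\int_0^\pi\!d\tau\,\big[\la\psi(2\pi-\tau),F(\tau)\ra-\la F(2\pi-\tau),\psi(\tau)\ra\big].
\end{equation}
Put $m=\sup\|\psi\|$ and $\nu=\|\varphi\|+\|F\|_1$. The right side of \eqref{reflect} is at most $\nu m$, so $\|\psi(0)\|+\|\psi(\pi)\|\le\sqrt{2\nu m}$. Applying Lemma \ref{lem:two} on each half of the circle gives
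\[
m\le\kappa\big(\sqrt{2\nu m}+\nu\big)\le\tfrac12m+(\kappa^2+\kappa)\nu .
\]
Hence $m\le3\kappa^2\nu=\N\nu$. This proves the bound and uniqueness.

For existence, replace $V$ by $gV$ with $0\le g\le1$. The same bound holds for all these $g$. At $g=0$ the solution is $\G(\tau;L)\varphi+\int d\tau'\,\G(\tau-\tau';L)F(\tau')$. If the problem is solvable at $g_0$, we move $(g-g_0)V\psi$ into $F$ and solve by iteration, which converges when $|g-g_0|\N A<1$. Finitely many steps reach $g=1$.
\end{proof}

\subsection{From the Green's function to the logarithm}\label{sec:log}

For $p\in\mathbb R$, let $\psi_p$ be the solution given by Lemma \ref{lem:bvp} with $L$ replaced by $L+p$, with $F=0$ and with boundary value $\varphi$. Define $C_p\varphi=\psi_p(0)$ and $C=C_0$. Writing $G_p(\tau)=\G(\tau;L+p)$, we have
\begin{equation}\label{duhamel}
\psi_p(\tau)=G_p(\tau)\varphi+(\T_p\psi_p)(\tau),\qquad
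(\T_p\psi)(\tau)=\int_0^{2\pi}\!d\tau'\,G_p(\tau-\tau')V_{\tau'}\psi(\tau').
\end{equation}

Equation \eqref{reflect} gives $\la\varphi,C\varphi\ra=\|C\varphi\|^2+\|\psi_0(\pi)\|^2$. So $C$ is self-adjoint and $C\ge C^2$, which means $0\le C\le1$. The function $e^{-p\tau}\psi_0(\tau)$ solves the problem for $L+p$ with boundary value $[C+e^{-2\pi p}(1-C)]\varphi$. By uniqueness,
\begin{equation}\label{Cp}
C_p=\frac{C}{C+e^{-2\pi p}(1-C)}.
\end{equation}

Next we show that $C_p-G_p(0)$ is integrable in $p$. Euler's beta integral gives
\begin{equation}\label{fourier}
\int dp\,e^{isp}\,\G(\tau;E+p)=i\,S(s+i\tau)\,e^{-isE}\qquad(0<|\tau|<2\pi).
\end{equation}
Define $\alpha_p(\varphi)^2=\int d\tau\,v(\tau)\|G_p(\tau)\varphi\|^2$. By Plancherel's theorem and \eqref{bdef},
\begin{equation}\label{planch}
2\pi\int dp\,\|G_p(\tau)\varphi\|^2=b(\tau)\|\varphi\|^2,\qquad
2\pi\int dp\,\alpha_p(\varphi)^2=B\|\varphi\|^2 .
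\end{equation}
The difference $\psi_p-G_p\varphi$ has zero boundary value and solves \eqref{ode}, for $L+p$, with $F=VG_p\varphi$. Lemma \ref{lem:bvp} therefore gives
\begin{equation}\label{psibound}
\|\psi_p(\tau)\|\le\|G_p(\tau)\varphi\|+\N\sqrt A\,\alpha_p(\varphi).
\end{equation}
Setting $\tau=0$ in \eqref{duhamel},
\begin{equation}\label{diff}
\la\chi,(C_p-G_p(0))\varphi\ra=-\int_0^{2\pi}\!d\tau\,\la G_p(2\pi-\tau)\chi,V_\tau\psi_p(\tau)\ra .
\end{equation}
By \eqref{psibound} and $v(2\pi-\tau)=v(\tau)$, this is at most $(1+\N A)\alpha_p(\chi)\alpha_p(\varphi)$ in modulus. So the weak integral
\begin{equation}\label{dKdef}
\delta K:=2\pi\int dp\,\big(C_p-G_p(0)\big)
\end{equation}
converges, and defines a self-adjoint operator of norm at most $B(1+\N A)$.

By \eqref{Cp}, the part of \eqref{dKdef} with $|p|\le q$ equals $\ell_q(C)-\ell_q(G_0(0))$, where
\[
\ell_q(c)=\ln\frac{c+e^{-2\pi q}(1-c)}{1-c+e^{-2\pi q}c}.
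\]
As $q\to\infty$, $|\ell_q(c)|$ increases to $|\ln\frac c{1-c}|$, which is infinite at $c=0$ and $c=1$. Let $\varphi$ lie in the domain of $L$. Then $\ell_q(G_0(0))\varphi\to2\pi L\varphi$, so $\ell_q(C)\varphi$ stays bounded and converges weakly to $(2\pi L+\delta K)\varphi$. By monotone convergence, $\varphi$ is orthogonal to the kernels of $C$ and $1-C$, and lies in the domain of $\ln\frac C{1-C}$.

Since such $\varphi$ are dense, both kernels vanish, and $\ln\frac C{1-C}$ extends $2\pi L+\delta K$. Both operators are self-adjoint, so they are equal:
\begin{equation}\label{fermi}
C=\frac1{1+e^{-2\pi L_\lambda}},\qquad L_\lambda=L+\frac{\delta K}{2\pi}.
\end{equation}
Up to this point we have used only that $L$ is self-adjoint and that the bounded operators $V_\tau$ obey \eqref{assume}.

\paragraph{Identification with the modular operator.}
By \eqref{string}, the Dyson series for \eqref{ode} with $F=0$ and initial vector $a\Omega$, $a\in\M$, converges to a solution on any interval of length $\pi$.

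On $[0,\pi]$, conjugating the strings and using $V_\tau^\dagger=V_{2\pi-\tau}$ shows that the final vector is $Ja^\dagger\Psi=J\mathcal Sa\Omega$. On $[\pi,2\pi]$, the final vector is $\Psi$ multiplied from the right by $a$. With $a'=JaJ\in\M'$, this second solution runs from $Ja'\Omega$ to $a'^\dagger\Psi$. The closure of the map $a'\Omega\mapsto a'^\dagger\Psi$ is $\mathcal S^*$; see \cite{AM} or appendix \ref{app:adj}.

By Lemma \ref{lem:two}, solutions converge uniformly whenever their endpoint values converge. So for every $\varphi_0$ in the domain of $\mathcal S$ there is a solution on $[0,\pi]$ from $\varphi_0$ to $J\mathcal S\varphi_0$. Likewise, for every $\xi$ in the domain of $\mathcal S^*$ there is a solution on $[\pi,2\pi]$ from $J\xi$ to $\mathcal S^*\xi$.

Take $\varphi_0=(1+\Delta_{\Psi|\Omega})^{-1}\varphi$ and $\xi=\mathcal S\varphi_0$, and join the two solutions. The result has $\psi(0)+\psi(2\pi)=\varphi$. By uniqueness $C=(1+\Delta_{\Psi|\Omega})^{-1}$, and \eqref{fermi} gives $\Delta_{\Psi|\Omega}=e^{-2\pi L_\lambda}$. This operator has no kernel, so $\Psi$ is separating. This proves Theorem \ref{thm:exact}(a), except for the statement $\delta K\in\M$, which will follow from (b).

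\subsection{Return to real modular time}\label{sec:real}

Let $\varphi$ have bounded spectral support for $L_\lambda$. Denote by $U(\tau)$ the bounded operator $\varphi\mapsto\psi_0(\tau)$, and set $P(\tau)\varphi=U(\tau)\G(\tau;L_\lambda)^{-1}\varphi$. The argument leading to \eqref{Cp}, combined with \eqref{fermi}, gives
\begin{equation}\label{floquet}
\psi_p(\tau)=e^{-p\tau}U(\tau)\big[C+e^{-2\pi p}(1-C)\big]^{-1}\varphi=P(\tau)\,\G(\tau;L_\lambda+p)\varphi .
\end{equation}

We claim that $P(\tau)$ is bounded. Integrating \eqref{duhamel} over $p$, with \eqref{fourier} at $s=0$, gives
\[
\frac{\la\chi,(P(\tau)-1)\varphi\ra}{2\sin(\tau/2)}=\int dp\int d\tau'\,\la G_p(\tau-\tau')\chi,V_{\tau'}\psi_p(\tau')\ra .
\]
Apply the Cauchy--Schwarz inequality in $p$, with \eqref{planch} and \eqref{psibound}. Extending $b$ periodically, we find
\begin{equation}\label{Pbound}
\|P(\tau)-1\|\le\frac{v_\infty\sin(\tau/2)}{\pi}\int_0^{2\pi}\!d\tau'\sqrt{b(\tau-\tau')}\,\Big(\sqrt{b(\tau')}+\N\sqrt{AB}\Big).
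\end{equation}
Since $b(\tau)\le\pi/(2|\sin\frac\tau2|)$, the integral is $O(1+|\ln\sin\frac\tau2|)$. Thus $P(\tau)\to1$ at both ends of the interval. Moreover $h:=\sup_\tau\|P(\tau)\|$ is bounded in terms of $v_\infty$ and $B$ alone. By continuity, the final expression in \eqref{floquet} is valid for all $\varphi$.

Now define
\begin{equation}\label{Hdef}
H(z)=e^{isL}P(\tau)e^{-isL_\lambda},\qquad
(\mathcal F\psi)(z)=-i\int dp\,e^{is(L+p)}\psi_p(\tau).
\end{equation}
For each $\tau$, the map $\mathcal F$ is $\sqrt{2\pi}$ times a unitary operator, and it turns $V_\tau$ into $V(z)$. By \eqref{fourier} and \eqref{floquet}, it sends $G_p\varphi$ to $S(z)\varphi$ and $\psi_p$ to $\Phi_\varphi(z):=S(z)H(z)\varphi$. It also turns $G_p(\tau-\tau')$ into convolution with $\frac i{2\pi}S$. So \eqref{duhamel} becomes
\begin{equation}\label{LS}
\Phi_\varphi=S\varphi+\T\Phi_\varphi,\qquad
(\T\Phi)(z)=\frac i{2\pi}\int d^2z'\,S(z-z')V(z')\Phi(z').
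\end{equation}
By \eqref{kernel}, this is \eqref{inteq}. The kernel \eqref{kernel} is integrable in $z'$ and depends continuously on $z$ in $L^1$. The equation therefore holds at every point, including the real axis, where \eqref{Hdef} reduces to \eqref{cocycle}.

Applying Plancherel's theorem to \eqref{diff} and \eqref{dKdef}, and using $S(s+2\pi i-i\tau)=-\overline{S(z)}$, we obtain
\begin{equation}\label{Tmatrix}
\la\chi,\delta K\varphi\ra=\int d^2z\,S(z)\la\chi,V(z)\Phi_\varphi(z)\ra .
\end{equation}
This is \eqref{main}.

It remains to prove uniqueness and analyticity. Regard $\T$ as an operator on $\mathcal X=L^2(v\,d^2z;\Hs)$. It is unitarily equivalent to the direct integral of the operators $\T_p$ on $L^2(v\,d\tau;\Hs)$. The equation $(1-\T_p)\psi=f$ says that $\psi-f$ solves the antiperiodic problem with zero boundary value and $F=Vf$. By Lemma \ref{lem:bvp}, $1-\T_p$ has an inverse of norm at most $1+\N A$. Hence $1-\T$ is invertible.

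If $H$ and $H'$ are bounded solutions of \eqref{inteq}, then $S(H-H')\varphi$ lies in $\mathcal X$ and is annihilated by $1-\T$. So $V(H-H')\varphi=0$ almost everywhere, and \eqref{inteq} gives $H=H'$. For a unitary $a'\in\M'$, the function $a'Ha'^\dagger$ is also a bounded solution. Therefore $H(z)\in\M$, and $\delta K\in\M$ by \eqref{main}.

Finally, $gV$ is a bounded source for every real $g$. So $1-g\T$ is invertible for all real $g$, and its inverse is analytic near the real line. Substituting $\Phi_\varphi=(1-g\T)^{-1}S\varphi$ into \eqref{Tmatrix} proves (c), and completes the proof of Theorem \ref{thm:exact}.\footnote{If the source does not switch off, but $V_0$ is Hermitian and $V_\tau-V_0$ obeys \eqref{assume}, the same proof applies with $L-V_0$ in place of $L$. For constant $V$ this reproduces Araki's formula $\delta K=-2\pi V$.}

\subsection{Radius of convergence}

We now prove Theorem \ref{thm:radius}, starting with the estimate
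\begin{equation}\label{Tnorm}
\|\T\|\le2A/\pi .
\end{equation}
Write $V\psi=vf$, with $\|f(\tau)\|\le\|\psi(\tau)\|$. By the spectral theorem, it is enough to bound the scalar operator
\[
f\mapsto\eta(\tau)=\int_0^{2\pi}\!d\tau'\,\G(\tau-\tau';E)\,v(\tau')f(\tau')
\]
on $L^2(v\,d\tau)$, uniformly in $E$. The kernel is real, so we may take $f$ real. Then $\eta$ is real, continuous and antiperiodic, so it vanishes at some point $\tau_*$.

For $E\ge0$, integrate $(\partial_\tau+E)\eta=vf$ forward from $\tau_*$ once around the circle. This gives $|\eta(\tau)|\le\int_{\tau_*}^\tau v|f|$. In the variable $\int v\,d\tau$, the right side is the Volterra operator on $L^2(0,A)$, whose norm is $2A/\pi$. For $E<0$ we integrate backward instead. This proves \eqref{Tnorm}.

Since $\|S\varphi\|_{\mathcal X}^2=B\|\varphi\|^2$, equation \eqref{Tmatrix} gives
\[
|\la\chi,K_n\varphi\ra|\le\|S\chi\|_{\mathcal X}\,\|\T^{n-1}S\varphi\|_{\mathcal X}\le B(2A/\pi)^{n-1}\|\chi\|\,\|\varphi\|,
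\]
which is \eqref{Knbound}. For \eqref{ML} we use Mittag-Leffler's theorem \cite{Hardy}: this summation method converges to the analytic continuation of a power series at every point reached by continuation along a ray from the origin. By Theorem \ref{thm:exact}(c), $g=1$ is such a point.

To see that $\pi/2$ is optimal, take $\rho\propto e^{-2\pi E\sigma_z}$ with $E>0$. Let $V_\tau=\delta_w(\tau-\pi)\sigma_x$, where $\delta_w\ge0$ is an even bump of unit integral and width $w$, so that $A=1$. For the source $gV$, drop the normalization so that $\det\rho_g=1$, and put $t(g)=\frac12\mathrm{Tr}\,\rho_g$. This is an entire function.

Suppose the series converges in a disc. There $\rho_g=e^{-K_g}$, with $K_g$ analytic and traceless. It follows that
\[
t+1=2\cosh^2\!\big(\tfrac12\sqrt{-\det K_g}\big)
\]
is the square of an analytic function, and so has no simple zero in the disc.

On the other hand, as $w\to0$ we have $t(g)\to\cosh(2\pi E)\cosh g$ locally uniformly. In this limit $t+1$ has a simple zero at $g=i\arccos(-1/\cosh2\pi E)$, which tends to $i\pi/2$ as $E\to\infty$. By Hurwitz's theorem, the simple zero persists for small $w$. So the radius of convergence can be made smaller than any given number above $\pi/2$. This completes the proof.

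\section{Sources for Local Fields}\label{sec:local}

When $O$ is a local field, $V_\tau$ is unbounded. We describe two ways to extend the results to this case.

\subsection{Nested commutators and free fermions}

The following identity is purely algebraic, so it applies to unbounded operators whenever the integrals converge. It is proved in appendix \ref{app:comm}.

\begin{proposition}\label{prop:comm}
In \eqref{series}, the product $V(z_1)\cdots V(z_n)$ may be replaced by
\[
\frac1n\,\big[V(z_1),\big[V(z_2),\cdots[V(z_{n-1}),V(z_n)]\cdots\big]\big].
\]
\end{proposition}

A nested commutator form was observed in \cite{BP} for null shape deformations. The expansion of \cite{LLR} also takes this form, but with additional contact terms. None arise here.

Consider a free Dirac field $\psi$ in any dimension. Let $O=\psi^\dagger\gamma\psi$ for a constant Hermitian matrix $\gamma$, for example a mass term or a component of the current. In angular quantization, the path integral is Gaussian with antiperiodic fields and action
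\[
\int d\tau\,\psi^\dagger(\partial_\tau+\mathsf l-\mathsf v_\tau)\psi .
\]
Here $\mathsf l$ is the one-particle boost generator on square-integrable spinors over $R$, and $\mathsf v_\tau$ is multiplication by $\lambda(\tau,\cdot)\gamma$. Although $V_\tau$ is unbounded, $\mathsf v_\tau$ is bounded, with $v(\tau)=\|\gamma\|\sup_Y|\lambda(\tau,Y)|$. We assume that it obeys \eqref{assume}.

The correlator $\la\psi\psi^\dagger\ra$ on $R$ is the Green's function $C$ of section \ref{sec:log}, for the pair $(\mathsf l,\mathsf v)$. A Gaussian state with $C=(1+e^{-k})^{-1}$ has modular Hamiltonian $\psi^\dagger k\psi$ \cite{CH}. Equation \eqref{fermi} and the subsequent derivation of \eqref{main}, \eqref{inteq} and \eqref{Knbound} used only that $L$ is self-adjoint and that $V$ obeys \eqref{assume}. Therefore, at any coupling,
\begin{equation}
K_\lambda=\psi^\dagger(2\pi\mathsf l+\delta k)\psi+\text{const},
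\end{equation}
where $\delta k$ is bounded and is given by \eqref{main} and \eqref{inteq} with $(L,V)$ replaced by $(\mathsf l,\mathsf v)$.

The commutator of two bilinears is the bilinear of the commutator. So by Proposition \ref{prop:comm}, the $n$th order term of $\psi^\dagger\delta k\,\psi$ is the operator $K_n$ of \cite{BP}, up to a constant. Their series thus converges in one-particle norm, with no ultraviolet cutoff, whenever
\begin{equation}
\|\gamma\|\int_0^{2\pi}d\tau\,\sup_Y|\lambda(\tau,Y)|<\frac\pi2 .
\end{equation}

\subsection{General unbounded sources}

For non-linear sources the state itself is typically not analytic in the coupling, so we look for an asymptotic expansion. We make three assumptions.
\begin{enumerate}
\item[(U1)] The $V_\tau$ are defined on a dense domain that contains $\Omega$ and is invariant under $V_\tau$ and $e^{isL}$. They satisfy $V_{2\pi-\tau}\subset V_\tau^*$. Their closures are affiliated with $\M$ and depend measurably on $\tau$.
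\item[(U2)] For some $0<\tau_0<\pi$, $V_\tau=0$ outside $[\tau_0,2\pi-\tau_0]$.
\item[(U3)] For every $n$, $W_n=\sup_{z_1,\dots,z_n}\|V(z_1)\cdots V(z_n)\Omega\|<\infty$.
\end{enumerate}

For $\tau>\pi$, let $w$ be the closure of $V_\tau$ and let $e$ be the spectral projection of $|w|$ onto $[0,\Lambda]$. Define $V^\Lambda_\tau=we$ and $V_{2\pi-\tau}^\Lambda=(we)^\dagger$. This is a bounded source with $v_\infty\le\Lambda$. Let $\Psi_n^\Lambda$ be the $n$th term of \eqref{state} for this source. We write $O(\Lambda^{-\infty})$ for a quantity that decays faster than every power.

\begin{lemma}\label{lem:trunc}
Uniformly in the $z_j$,
\begin{equation}\label{truncprod}
\big\|\big(V(z_1)\cdots V(z_n)-V^\Lambda(z_1)\cdots V^\Lambda(z_n)\big)\Omega\big\|=O(\Lambda^{-\infty}).
\end{equation}
The limit $\Psi_n=\lim_{\Lambda\to\infty}\Psi_n^\Lambda$ exists, and $\|\Psi_n-\Psi_n^\Lambda\|=O(\Lambda^{-\infty})$.
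\end{lemma}

\begin{proof}
For $\varphi$ in the domain and any integer $m\ge0$, the spectral theorem gives
\[
\|w(1-e)\varphi\|\le\Lambda^{-2m}\|w(w^*w)^m\varphi\|,\qquad
\|(1-e)w^*\varphi\|\le\Lambda^{-2m}\|(w^*w)^mw^*\varphi\|.
\]
Replace the factors in \eqref{truncprod} one at a time, starting from the left. The total error is at most $\sum_{k=1}^n\Lambda^{k-1-2m}W_{n-k+1+2m}$. Since $m$ is arbitrary, this proves \eqref{truncprod}.

Now compare the integrands of $\Psi^\Lambda_n$ and $\Psi_n^{\Lambda'}$ for $\Lambda\le\Lambda'\le2\Lambda$. Their difference is a bounded holomorphic function of the exponents $\theta_j$ in \eqref{string}. By repeated use of the three-lines theorem, it is bounded by its supremum over the points where one $\theta_j$ has real part $\frac12$ and the others are imaginary.

At such a point the string is $X\rho^{1/2}Z$, where $X$ and $Z$ are products of the operators $V^\Lambda(z_j)$. With primes denoting the cutoff $\Lambda'$, the difference has norm at most
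\[
\|Z\|\,\|(X-X')\Omega\|+\|X'\|\,\|(Z-Z')^\dagger\Omega\|.
\]
This is $O(\Lambda^{-\infty})$ by \eqref{truncprod}. Summing over the cutoffs $2^k\Lambda$ finishes the proof.
\end{proof}

The vectors $\Psi_n$ are the coefficients of Euclidean perturbation theory for the state. The next theorem applies to any non-perturbative definition of the state that agrees with them.

\begin{theorem}\label{thm:asym}
Assume (U1)--(U3). Let $\Psi(g)$ be any family of vectors such that, for all $N$, $\Psi(g)=\sum_{n=0}^Ng^n\Psi_n+O(g^{N+1})$ in norm as $g\downarrow0$. Let $u_g(s)=\Delta^{-is/2\pi}\Delta_{\Psi(g)|\Omega}^{is/2\pi}$ be its cocycle. Then for every real $s$ and every $N$,
\[
\Big\|u_g(s)\Omega-\Omega-\sum_{n=1}^Ng^nu_n(s)\Omega\Big\|=O(g^{N+1}),
\]
where the $u_n$ are the iterates of \eqref{inteq}:
\begin{equation}\label{un}
u_n(s)=\Big(\frac i{2\pi}\Big)^n\frac1{S(s)}\int d^2z_1\cdots d^2z_n\,S(s-z_1)S(z_1-z_2)\cdots S(z_n)\,V(z_1)\cdots V(z_n).
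\end{equation}
\end{theorem}

The kernel in \eqref{un} is absolutely integrable by (U2), so $u_n(s)\Omega$ is well defined by (U3). The coefficients are the exponentiated form of \eqref{series}, since $K_n=2\pi i\,\partial_su_n(0)$ on $\Omega$. If $\Psi(g)$ is not separating, $\Delta_{\Psi(g)|\Omega}^{it}$ is understood to vanish on the kernel of $\Delta_{\Psi(g)|\Omega}$.

\begin{proof}
We compare with the bounded source $gV^\Lambda$ at $\Lambda=g^{-1/2}$, and denote the quantities belonging to it by primes. This source has norm at most $\sqrt g$. So $A'$ and $B'$ are $O(\sqrt g)$, and $h'$ stays bounded as $g\to0$.

\emph{Step 1: the truncated problem.} The part of \eqref{state} beyond order $N$ is $O(g^{(N+1)/2})$. Since $N$ is arbitrary, Lemma \ref{lem:trunc} gives $\|\Psi(g)-\Psi'\|=O(g^\infty)$. Similarly, by \eqref{Tnorm} the $n$th iterate of \eqref{inteq} on the real axis has norm at most $\pi^{-1}|\sinh\frac s2|\,B'(2A'/\pi)^{n-1}$. Together with \eqref{truncprod}, this gives for every $N$
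\begin{equation}\label{step1}
u'(s)\Omega=\Omega+\sum_{n=1}^Ng^nu_n(s)\Omega+O(g^{(N+1)/2}).
\end{equation}

\emph{Step 2: the two cocycles are close in the truncated state.} Put $x=u_g(s)-u'(s)\in\M$ and $t=s/2\pi$. Let $\xi$ and $\xi'$ be the vectors in the natural cone that induce the same functionals on $\M$ as $\Psi(g)$ and $\Psi'$. We use three standard facts \cite{Araki74,AM}:
\begin{itemize}
\item the chain rule, $u'(s)^{-1}u_g(s)=\Delta_{\xi'}^{-it}\Delta_{\xi|\xi'}^{it}$;
\item the relation $\Delta_{\xi|\xi'}^{1/2}\xi'=\xi$;
\item $\|\xi-\xi'\|^2$ is at most the norm distance between the two functionals.
\end{itemize}
Since $|y^{2it}-1|\le4(1+|t|)|y-1|$ for $y\ge0$, they give
\begin{equation}\label{step2}
\|x\xi'\|=\|(\Delta_{\xi|\xi'}^{it}-1)\xi'\|\le4(1+|t|)\,\|\xi-\xi'\|=O(g^\infty).
\end{equation}

\emph{Step 3: transfer to the vacuum.} Let $\varphi$ have bounded spectral support for $L'_\lambda$. By \eqref{floquet}, $P'(\tau)e^{-\tau L_\lambda'}\varphi$ is a solution of \eqref{ode} with $F=0$ and initial value $\varphi$. Its overlap with $\Omega$ is constant on $[0,\tau_0]$, because $L\Omega=0$ and the source vanishes there. Such $\varphi$ form a core for $e^{-\tau_0L'_\lambda}$. Hence, with $a=P'(\tau_0)^\dagger\in\M$,
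\[
\Omega=\Delta_{\Psi'|\Omega}^{\tau_0/2\pi}\,a\Omega .
\]
Consider $x\Delta_{\Psi'|\Omega}^\zeta a\Omega$ on the strip $0\le\mathrm{Re}\,\zeta\le\frac12$. On the left edge its norm is at most $2h'$. On the right edge, $\zeta=\frac12+iy$, the vector $\Delta_{\Psi'|\Omega}^\zeta a\Omega$ is $\xi'$ multiplied from the right by $\Delta_{\Psi'|\Omega}^{iy}a\Delta^{-iy}\in\M$. Right multiplication commutes with $x$, so there the norm is at most $h'\|x\xi'\|$. The three-lines theorem gives
\[
\|x\Omega\|\le2h'\,\|x\xi'\|^{\tau_0/\pi}=O(g^\infty).
\]
So \eqref{step1} also holds for $u_g$. Using it with $2N+1$ in place of $N$ proves the theorem.
\end{proof}

\paragraph{Example.}
Take a free massive scalar in $d=2$ and $O=-\!:\!\phi^4\!:$. Let $\lambda\ge0$ be smooth, reflection symmetric, and compactly supported away from $R$. We use standard properties of Wick polynomials \cite{GJ}.

The operator $V_\tau$ is essentially self-adjoint on vectors with finitely many particles, and its closure is a function of the time-zero field on $R$. It changes the particle number $\hat N$ by at most four, and $V_\tau(\hat N+1)^{-2}$ is bounded uniformly in $\tau$. Boosts conserve $\hat N$, so $W_n\le c^n(n!)^2$. Thus (U1)--(U3) hold.

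The path integral state is $\Psi(g)=\mathbb E_0[e^{gX}]$. Here $X=\int\lambda O$ is taken over the lower half-plane, and $\mathbb E_0$ is the free Euclidean expectation conditioned on the time-zero field. By Nelson's estimate, $X$ and $e^{gX}$ lie in every $L^p$ with $p<\infty$. Taylor's theorem then gives the asymptotic expansion $\Psi(g)\sim\sum_n g^n\mathbb E_0[X^n]/n!$.

To identify the coefficients we use the Feynman--Kac formula in the angle. For bounded functions of the time-zero field on $R$, it says that the integrand of \eqref{state} is $\mathbb E_0$ of the product of the rotated functions. (For exponentials of the field this is the continuation of the boost to a rotation in the two-point function, and the general case follows by linearity and bounded convergence.) So $\Psi_n^\Lambda=\mathbb E_0[X_\Lambda^n]/n!$, where $X_\Lambda$ is the truncation of $X$. Since $X_\Lambda\to X$ in every $L^p$, we get $\Psi_n=\mathbb E_0[X^n]/n!$. Theorem \ref{thm:asym} therefore applies to this non-Gaussian continuum state.

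\section{Modular Flow Close to the Cut}\label{sec:cut}

We return to bounded sources and take $\M$ to be the algebra of the Rindler wedge. The modular flow of $\Psi$ is $a\mapsto e^{isL_\lambda}ae^{-isL_\lambda}$. Modular flow is expected on general grounds to become geometric at short distances; see \cite{Fred} for an early result in a scaling limit. We now prove a quantitative version.

\begin{theorem}\label{thm:cut}
Let every $V_\tau$ be localized in the wedge $x^1\pm x^0>r$, and let $a\in\M$ be localized in the region $0<x^1\pm x^0<\epsilon$. Then, for a bounded source of any strength and for $\epsilon e^{|s|}<r$,
\begin{equation}\label{cutbound}
\big\|e^{isL_\lambda}ae^{-isL_\lambda}-e^{isL}ae^{-isL}\big\|
\le\frac{2h^2A}{\pi}\,\|a\|\,\ln\frac{r-\epsilon}{r-\epsilon e^{|s|}},
\end{equation}
where $h=\sup_z\|H(z)\|$ is finite by \eqref{Pbound}.
\end{theorem}

The deviation from the boost is thus $O(\epsilon e^{|s|}/r)$ for small $\epsilon$. It stays small until the modular time approaches $\ln(r/\epsilon)$.

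\begin{proof}
Let $z^*=s+i(2\pi-\tau)$. We first show that for any bounded operator $a$,
\begin{equation}\label{commid}
[\delta K,a]=\int d^2z\,S(z)^2\,H(z^*)^\dagger\,[V(z),a]\,H(z).
\end{equation}
Introduce the Hermitian form $(\Phi',\Phi)=\int d^2z\,\la\Phi'(z^*),\Phi(z)\ra$, and let $\mathsf G$ be convolution with $\frac i{2\pi}S$. Multiplication by $V$ is symmetric for this form because $V(z^*)=V(z)^\dagger$. The operator $\mathsf G$ is symmetric because $S$ is odd and $\overline{S(z)}=S(\bar z)$. Also, $\mathsf G$ commutes with $a$.

Equation \eqref{Tmatrix} and the hermiticity of $\delta K$ give
\[
\la\chi,\delta K\varphi\ra=-(S\chi,V\Phi_\varphi)=-(V\Phi_\chi,S\varphi).
\]
By \eqref{LS}, $S\varphi=\Phi_\varphi-\mathsf GV\Phi_\varphi$, and similarly for $\chi$. Hence
\begin{align*}
\la\chi,\delta K\,a\varphi\ra&=-(\Phi_\chi,Va\,\Phi_\varphi)+(V\Phi_\chi,a\,\mathsf GV\Phi_\varphi),\\
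\la\chi,a\,\delta K\varphi\ra&=-(\Phi_\chi,aV\,\Phi_\varphi)+(V\Phi_\chi,a\,\mathsf GV\Phi_\varphi).
\end{align*}
Subtracting, and using $\overline{S(z^*)}=-S(z)$, gives \eqref{commid}.

Now $V(z)$ is localized in $x^1\pm x^0>re^{-|s|}$. It therefore commutes with $a$ when $|s|<\ln(r/\epsilon)$. Since $|S(z)|^2\le1/(4\sinh^2\frac s2)$, equation \eqref{commid} gives
\[
\|[\delta K,a]\|\le2h^2A\|a\|\int_{|s|>\ln(r/\epsilon)}\frac{ds}{4\sinh^2(s/2)}
=4h^2A\|a\|\,\frac{\epsilon}{r-\epsilon}.
\]
The same bound holds for $a(t)=e^{itL}ae^{-itL}$, with $\epsilon$ replaced by $\epsilon e^{|t|}$. By Duhamel's formula, the left side of \eqref{cutbound} is at most $\frac1{2\pi}\big|\int_0^sdt\,\|[\delta K,a(t)]\|\big|$. Doing the integral gives \eqref{cutbound}.
\end{proof}

\section{Discussion}

We have replaced the formal series of \cite{BP} by a linear equation that determines the modular Hamiltonian and modular flow at any real coupling. The equation also explains why the series is Lorentzian. The antiperiodic Green's function is a bounded function of $L$, and is therefore a superposition of real boosts, so no cancellation between Euclidean terms is needed. Reflection positivity keeps the singularities in the coupling off the real axis, and the estimate \eqref{Tnorm} keeps them away from the origin.

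The results have different scopes. The finite-coupling statements cover bounded sources in any theory, and local bilinear sources for free fermions. For other unbounded sources we have proved only an asymptotic expansion of the cocycle, and only when the sourced operator exists at sharp time and obeys (U1)--(U3). This excludes the stress tensor, so the shape deformation series of \cite{BP} remains formal. Multi-local sources \cite{Multi,BhP} are also outside our argument, because their density matrix is not the monodromy of a first-order equation of the form \eqref{ode}.

Two questions seem natural. The first is whether the asymptotic series of Theorem \ref{thm:asym} is Borel summable in the $\phi^4$ example. The second is whether \eqref{inteq} has a direct bulk meaning in holographic theories, where it would relate the cocycle to a geometry far from the vacuum.

\appendix

\section{Proof of Proposition \ref{prop:comm}}\label{app:comm}

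Put $x_j=\frac12\coth(z_j/2)$. Then $S(z_1-z_2)=S(z_1)S(z_2)/(x_2-x_1)$, so the kernel in \eqref{series} is
\[
\E(x_1,\dots,x_n)\prod_{j=1}^nS(z_j)^2,\qquad
\E(x_1,\dots,x_n)=\prod_{j=1}^{n-1}\frac1{x_{j+1}-x_j}.
\]
The product of the $S(z_j)^2$ is symmetric in the $z_j$. For bounded sources the integrals converge absolutely, since $\sqrt v\,S\in L^2$, $S\in L^1$ and $v$ is bounded.

We need the eikonal identity, familiar from the Kleiss--Kuijf relations \cite{KK}. For two sequences $\alpha$ and $\beta$ of variables, it states that
\begin{equation}\label{eik}
\E(\alpha,x)\,\E(\beta,x)=\sum_\sigma\E(\sigma,x),
\end{equation}
where $\sigma$ runs over the shuffles of $\alpha$ and $\beta$. It is trivial if either sequence is empty. Otherwise write $\alpha=(\alpha',a)$ and $\beta=(\beta',c)$. Partial fractions in $x$ give
\[
\E(\alpha,x)\E(\beta,x)=\frac{\E(\alpha',a)\,\E(\beta,a)}{x-a}+\frac{\E(\alpha,c)\,\E(\beta',c)}{x-c}.
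\]
By induction, the first term is the sum over shuffles ending in $a$, and the second is the sum over shuffles ending in $c$. This proves \eqref{eik}.

Now expand the nested commutator. There is one term for each subset $I\subset\{1,\dots,n-1\}$, with sign $(-1)^{n-1-|I|}$. In that term the operators in $I$ stand to the left of $V(z_n)$ in increasing order, and the others stand to its right in decreasing order.

Fix $k=|I|$, and in each term rename the integration variables so that the operator product is $V(z_1)\cdots V(z_n)$. The subsets $I$ then correspond to the shuffles $\sigma$ of $\alpha=(x_1,\dots,x_k)$ with $\beta=(x_n,\dots,x_{k+2})$, and the kernel becomes $\E(\sigma,x_{k+1})$. By \eqref{eik}, these terms add up to
\[
(-1)^{n-1-k}\,\E(\alpha,x_{k+1})\,\E(\beta,x_{k+1})=\E(x_1,\dots,x_n).
\]
Each of the $n$ values of $k$ thus reproduces \eqref{series}, which proves the proposition.

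\section{The adjoint of the relative Tomita operator}\label{app:adj}

We recall why $\mathcal S^*$ is the closure of $a'\Omega\mapsto a'^\dagger\Psi$, for an arbitrary vector $\Psi$. It is immediate that $\mathcal S^*$ extends this map.

Conversely, suppose $\mathcal S^*\xi=\eta$. This means $\la a\xi,\Psi\ra=\la a\Omega,\eta\ra$ for all $a\in\M$. Let $e'\in\M'$ be the projection onto the closure of $\M\Psi$, and define $Qa\Omega=e'a\xi$. The adjoint of $Q$ sends $c\Psi$ to $c\eta$ for $c\in\M$, and vanishes on $(1-e')\Hs$. So $Q$ is closable, and its closure is affiliated with $\M'$.

The bounded spectral truncations $q_n\in\M'$ of this closure satisfy $q_n\Omega\to e'\xi$ and $q_n^\dagger\Psi\to\eta$. Choose $c_n'\in\M'$ with $c_n'\Omega\to\xi$, and set $a_n'=q_n+(1-e')c_n'$. Then $a_n'\Omega\to\xi$ and $a_n'^\dagger\Psi\to\eta$, as required.

\begin{thebibliography}{99}

\bibitem{FLPW} T.~Faulkner, R.~G.~Leigh, O.~Parrikar and H.~Wang, \emph{Modular Hamiltonians for deformed half-spaces and the averaged null energy condition}, JHEP \textbf{09} (2016) 038, arXiv:1605.08072.

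\bibitem{QNEC} S.~Balakrishnan, T.~Faulkner, Z.~U.~Khandker and H.~Wang, \emph{A general proof of the quantum null energy condition}, JHEP \textbf{09} (2019) 020, arXiv:1706.09432.

\bibitem{JLMS} D.~L.~Jafferis, A.~Lewkowycz, J.~Maldacena and S.~J.~Suh, \emph{Relative entropy equals bulk relative entropy}, JHEP \textbf{06} (2016) 004, arXiv:1512.06431.

\bibitem{BW} J.~J.~Bisognano and E.~H.~Wichmann, \emph{On the duality condition for quantum fields}, J. Math. Phys. \textbf{17} (1976) 303.

\bibitem{Nonlinear} T.~Faulkner, F.~M.~Haehl, E.~Hijano, O.~Parrikar, C.~Rabideau and M.~Van Raamsdonk, \emph{Nonlinear gravity from entanglement in conformal field theories}, JHEP \textbf{08} (2017) 057, arXiv:1705.03026.

\bibitem{BhP} A.~Bhattacharya and O.~Parrikar, \emph{Modular Witten diagrams and quantum extremality}, arXiv:2512.11754.

\bibitem{BP} S.~Balakrishnan and O.~Parrikar, \emph{Modular Hamiltonians for Euclidean path integral states}, arXiv:2002.00018.

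\bibitem{SU} G.~S\'arosi and T.~Ugajin, \emph{Modular Hamiltonians of excited states, OPE blocks and emergent bulk fields}, JHEP \textbf{01} (2018) 012, arXiv:1705.01486.

\bibitem{Araki73} H.~Araki, \emph{Relative Hamiltonian for faithful normal states of a von Neumann algebra}, Publ. RIMS \textbf{9} (1973) 165.

\bibitem{LTY} P.~Li, J.~Tao and H.~Yang, \emph{Finite modular Hamiltonians and their singular limits}, arXiv:2610.20180.

\bibitem{Pistolesi} A.~Pistolesi, \emph{Relative entropy for quasi-free bosonic states}, arXiv:2612.27574.

\bibitem{LLR} N.~Lashkari, H.~Liu and S.~Rajagopal, \emph{Perturbation theory for the logarithm of a positive operator}, arXiv:1811.05619.

\bibitem{Magnus} P.~C.~Moan and J.~Niesen, \emph{Convergence of the Magnus series}, Found. Comput. Math. \textbf{8} (2008) 291; F.~Casas, \emph{Sufficient conditions for the convergence of the Magnus expansion}, J. Phys. A \textbf{40} (2007) 15001.

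\bibitem{Lakos} G.~Lakos, \emph{Convergence estimates for the Magnus expansion I. Banach algebras}, arXiv:1709.01791.

\bibitem{ML} J.~C.~Moodie and M.~W.~Long, \emph{An exact power series representation of the Baker--Campbell--Hausdorff formula}, J. Phys. A \textbf{54} (2021) 015208, arXiv:1807.07884.

\bibitem{Haagerup} U.~Haagerup, \emph{$L^p$-spaces associated with an arbitrary von Neumann algebra}, Colloq. Internat. CNRS \textbf{274} (1979) 175.

\bibitem{BS} M.~Bullimore and D.~Skinner, \emph{Holomorphic linking, loop equations and scattering amplitudes in twistor space}, arXiv:1101.1329.

\bibitem{CH} H.~Casini and M.~Huerta, \emph{Entanglement entropy in free quantum field theory}, J. Phys. A \textbf{42} (2009) 504007, arXiv:0905.2562.

\bibitem{AN} S.~Agmon and L.~Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. \textbf{20} (1967) 207.

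\bibitem{AM} H.~Araki and T.~Masuda, \emph{Positive cones and $L_p$-spaces for von Neumann algebras}, Publ. RIMS \textbf{18} (1982) 339.

\bibitem{Hardy} G.~H.~Hardy, \emph{Divergent Series}, Oxford University Press (1949).

\bibitem{Araki74} H.~Araki, \emph{Some properties of modular conjugation operator of von Neumann algebras and a non-commutative Radon--Nikodym theorem with a chain rule}, Pacific J. Math. \textbf{50} (1974) 309.

\bibitem{GJ} J.~Glimm and A.~Jaffe, \emph{Quantum Physics: A Functional Integral Point of View}, Springer (1987); B.~Simon, \emph{The $P(\phi)_2$ Euclidean (Quantum) Field Theory}, Princeton University Press (1974).

\bibitem{Fred} K.~Fredenhagen, \emph{On the modular structure of local algebras of observables}, Commun. Math. Phys. \textbf{97} (1985) 79.

\bibitem{Multi} F.~M.~Haehl, E.~Mintun, J.~Pollack, A.~J.~Speranza and M.~Van Raamsdonk, \emph{Nonlocal multi-trace sources and bulk entanglement in holographic conformal field theories}, JHEP \textbf{06} (2019) 005, arXiv:1904.01584.

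\bibitem{KK} R.~Kleiss and H.~Kuijf, \emph{Multigluon cross sections and 5-jet production at hadron colliders}, Nucl. Phys. B \textbf{312} (1989) 616.

\end{thebibliography}
\end{document}
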